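\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}

\title{Non-negatively curved GKM orbifolds revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Goertsches and Wiemeler proved that a non-negatively curved or rationally elliptic GKM$_4$ orbifold has the rational cohomology ring of a finite quotient of a non-negatively curved torus orbifold. We give a short proof of this theorem. It requires neither a classification of three-dimensional faces nor an extension of the GKM graph: the model and its finite group action are read off from a lattice of Thom classes.

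The same lattice yields a short proof that, in the almost complex case, the model is a generalised Bott manifold.
\end{abstract}

\section{Introduction}

Manifolds of positive or non-negative sectional curvature are far from being classified, and much of what is known about them assumes a large isometric torus action, see e.g.\ \cite{HK}, \cite{GGS}, \cite{Wie}, \cite{GGKRW}. This paper is concerned with actions of GKM type \cite{GKM}. For such an action the orbits of dimension at most one form a graph, and this graph, labelled with the isotropy weights, determines the rational cohomology ring. The action is called GKM$_4$ if up to four weights at a fixed point are always linearly independent.

Write $\Delta^d$ for the $d$-simplex and $\Sigma^d$ for the orbit space of the standard $T^d$-action on $S^{2d}$. The following two theorems are due to Goertsches and Wiemeler \cite[Theorems 1.1, 1.3, 1.4 and 5.1]{GW}. The second is the main result of their paper.

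\begin{theorem}\label{thm:A}
Let $O$ be a GKM$_4$ orbifold which has an invariant metric of non-negative curvature or is rationally elliptic. Then the vertex-edge graph of some product $P=\prod_i\Delta^{n_i}\times\prod_j\Sigma^{m_j}$ is a finite normal covering of the GKM graph of $O$.
\end{theorem}

\begin{theorem}\label{thm:B}
For $O$ as in Theorem~\ref{thm:A} there are a torus orbifold $\tilde O$ with an invariant metric of non-negative curvature and a finite group $G$, acting isometrically on $\tilde O$ and normalising the torus action, such that
\[
H^*(O;\Q)\cong H^*(\tilde O/G;\Q)
\]
as graded rings. If $O$ is a manifold, then $\tilde O$ is a simply connected manifold.

The same holds, with $G$ trivial, for every GKM$_4$ orbifold whose GKM graph, with its connection, is that of a product $P$.
\end{theorem}

Our aim is to give a simpler proof. We keep the outline of \cite{GW}: bound the size of the two-dimensional faces, cover the graph, realise the covering graph by a model, and compare cohomology rings with the GKM Theorem. The first and last of these steps are short, and we change little in them. The work in \cite{GW} lies in the middle steps, and there we make three replacements.

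First, the three-dimensional faces are classified in \cite{GW} case by case, with the help of the orientability and acyclicity of orbit spaces. We use only two elementary facts about adjacent two-dimensional faces (Lemma~\ref{lem:local}).

Second, the covering is built in \cite{GW} by induction on the distance from a base point, with several consistency checks at each stage. We obtain it at once from the simple connectivity of $P$.

Third, the labelling of the covering graph is extended in \cite{GW} to a torus of dimension $\frac12\dim O$ by transporting weights around loops. The deck group is then made to act on $P$, on this torus and on the model, and is finally lifted to a product of spheres to produce the metric. We solve no extension problem. The Thom classes of the facets of $P$ and the constants generate a lattice, of which Lemma~\ref{lem:basis} gives a basis. The dual torus acts linearly on a product of spheres, and the model is the quotient by a subtorus. The deck group permutes the Thom classes up to sign, so it acts by isometries from the start.

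The tools are familiar. Parallel transport in GKM graphs and Thom classes of faces come from Guillemin and Zara \cite{GZ}; see also \cite{AMS} for facets of GKM graphs and \cite{Jos} for holonomy in simple polytopes. The definition of the model imitates the quotient constructions of Davis and Januszkiewicz \cite{DJ} and Cox \cite{Cox}. The closest later work we know is that of Goertsches and Solomadin \cite{GS}. Building on Kuroki \cite{Kur}, they extend the labelling of a GKM$_4$ graph whose fundamental group is generated by its two-dimensional faces. Like us they exploit the trivial holonomy around these faces. Their criterion is an alternative to the extension lemma of \cite{GW}, and does not address the other steps. For convex polytopes, where no covering occurs, a short proof of the analogue of Theorem~\ref{thm:A} was given by Yu and Masuda \cite{YM}.

Our description of the model also shortens the proof of \cite[Theorem 1.5]{GW}. Recall that a generalised Bott manifold is obtained from a point by repeatedly projectivising a sum of complex line bundles.

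\begin{theorem}\label{thm:C}
A manifold as in Theorem~\ref{thm:A} with an invariant almost complex structure has the rational cohomology ring of a generalised Bott manifold.
\end{theorem}

Section~\ref{sec:prelim} fixes notation and recalls the GKM Theorem. Theorem~\ref{thm:A} is proved in Section~\ref{sec:cover}. In Section~\ref{sec:thom} we study the Thom classes, and in Section~\ref{sec:model} we deduce Theorem~\ref{thm:B}. Section~\ref{sec:complex}, which is not needed for the main theorem, contains the proof of Theorem~\ref{thm:C}. No result of \cite{GW} is used.

All cohomology groups have rational coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM orbifolds}

Orbifolds are assumed to be closed, connected and orientable; for torus actions on them we refer to \cite[Section 2]{GGKRW}. A \emph{torus orbifold} is a $2n$-dimensional orbifold with an effective $T^n$-action that has a fixed point. We call an orbifold \emph{rationally elliptic} if its minimal Sullivan model has finitely many generators. In the simply connected case this is the usual notion.

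Let a torus $T$ act on a $2n$-dimensional orbifold $O$ with finitely many fixed points. In a chart around a fixed point, a finite cover of $T$ acts linearly and commutes with the local group. This representation has $n$ weights in $\mathfrak t^*$, defined up to sign. The action is \emph{GKM$_k$} if $H^{\mathrm{odd}}(O)=0$ and any $k$ or fewer weights at a fixed point are linearly independent. We do not require the action to be effective. So after passing to a finite cover of $T$ we may assume that all weights lie in the character lattice $X\subset\mathfrak t^*$ of $T$.

For $k\geq2$ the orbits of dimension at most one fill out a union of two-spheres, each containing exactly two fixed points \cite[Lemma 3.9]{GGKRW}. The fixed points and the spheres are the vertices and edges of the \emph{GKM graph} $\Gamma$. We write $E_v$ for the set of oriented edges starting at $v$, and $\bar e$ for the reverse of $e$. The \emph{label} $\alpha(e)$ of $e\in E_v$ is the weight at $v$ tangent to $e$, with an arbitrary choice of sign. Unlike \cite{GW}, we do not rescale the weights of an orbifold.

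\begin{theorem}[GKM Theorem \cite{CS}, \cite{GKM}; for orbifolds see also \cite{GZ}, \cite{GGKRW}]\label{thm:gkm}
For a GKM$_2$ action, restriction to the fixed points identifies the $H^*(BT)$-algebra $H^*_T(O)$ with
\[
H^*_T(\Gamma)=\{u\colon V(\Gamma)\to H^*(BT)\mid \alpha(e)\text{ divides }u(v)-u(w)\text{ for each edge $e$ from $v$ to $w$}\}.
\]
Moreover, $H^*(O)=H^*_T(O)/H^{>0}(BT)\cdot H^*_T(O)$.
\end{theorem}

In particular $\Gamma$ is connected. From now on the action on $O$ is GKM$_4$, and we put
\[
R=\Z\quad\text{if $O$ is a manifold},\qquad R=\Q\quad\text{otherwise}.
\]
Let $e$ be an edge from $v$ to $w$. The isotropy representation of the Lie algebra $\ker\alpha(e)$ is constant along the sphere $e$. On a manifold the same holds for the kernel of the character $\alpha(e)$. Hence $R\alpha(\bar e)=R\alpha(e)$, and there is a bijection $\nabla_e\colon E_v\to E_w$ with $\nabla_ee=\bar e$ and
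\begin{equation}\label{eq:conn}
\alpha(\nabla_ef)\equiv\pm\alpha(f)\mod R\alpha(e).
\end{equation}
As any three weights are independent, the \emph{connection} $\nabla$ is unique, and so is the sign in \eqref{eq:conn} for $f\neq e$. Thus $\nabla_{\bar e}=\nabla_e^{-1}$. For $f\ne e$ we can also transport each of the two \emph{signed weights} $\pm\alpha(f)$ along $e$, by sending it to the signed weight of $\nabla_ef$ congruent to it.

\subsection{Faces and holonomy}

Take $l\leq3$ edges at a vertex $v$, and let $U$ be the span of their labels. Consider the component of $v$ in the subgraph of edges with label in $U$. It has exactly $l$ edges at $v$ by the GKM$_4$ condition, and so it is $l$-valent by \eqref{eq:conn}. We call it the \emph{$l$-face} spanned by the given edges. It is also spanned by its edges at any other of its vertices.

The $2$-face spanned by $e$ and $f$ is a cycle, which we denote by $[e,f]$. Its edges at the end point of $e$ are $\bar e$ and $\nabla_ef$. We write $|A|$ for the number of vertices of a $2$-face $A$, and speak of biangles, triangles and squares if $|A|=2,3,4$.

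\begin{lemma}\label{lem:hol}
Let $v$ be a vertex of a $2$-face $A$, and let $g\in E_v$ be an edge not in $A$. Then transport once around $A$ fixes $g$ and both of its signed weights.
\end{lemma}
\begin{proof}
A signed weight $a$ of $g$ returns as a signed weight $a'$ of an edge at $v$ not in $A$. By \eqref{eq:conn}, $a'-a$ is a combination of the two weights of $A$ at $v$. Unless $a'=a$, this is a non-trivial relation between at most four weights at $v$.
\end{proof}

\subsection{The products $P$}\label{sec:P}

We realise the factors as parts of unit spheres:
\[
\Delta^d=\{x\in S^d\mid x_i\geq0\}\quad(d\geq1),\qquad
\Sigma^d=\{(x,y)\in S^d\subset\R^d\times\R\mid x_i\geq0\}\quad(d\geq2).
\]
The graph of $\Sigma^d$ consists of the two poles $y=\pm1$, joined by $d$ edges. Let $P$ be a product of $r$ factors of the first kind and $s$ of the second, with set of facets $\F$ and vertex-edge graph $\tilde\Gamma$. Then $P\subset\R^\F\times\R^s$, where the facet $F$ is given by $x_F=0$. A vertex lies in all facets except $r$, one for each simplex factor. A facet through a vertex $p$ contains all edges at $p$ but one, which we call \emph{normal} to it. Every edge at $p$ is normal to exactly one facet through $p$.

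Two edges $e,f$ at $p$ span a $2$-face $[e,f]$. It is a triangle if they are tangent to the same factor $\Delta^d$, a biangle if they are tangent to the same factor $\Sigma^d$, and a square otherwise. As before, put $\nabla_ee=\bar e$ and let $\nabla_ef$ be the edge which follows $e$ in $[e,f]$. It is tangent to the same factor and normal to the same facet as $f$. Hence $\nabla$ preserves the numbers $|[f,g]|$, and transport around a $2$-face fixes the edges not in that face.

Let $W$ be the finite group generated by the permutations of the $x_i$ within a factor, the reflections $y\mapsto-y$, and the permutations of equal factors. A bijection $E_p\to E_{p'}$ which preserves the numbers $|[e,f]|$ sends factors to factors of the same type. It is therefore induced by a unique element of $W$ taking $p$ to $p'$.

\begin{lemma}\label{lem:cont}
Let $Q$ be $P$ or a face of $P$. Suppose that we are given a set for each vertex of $Q$, and a transport bijection for each oriented edge, with reversed edges giving inverse maps. If transport around every $2$-face of $Q$ is the identity, then each element of one of the sets extends uniquely to a parallel family of elements, one for each vertex.
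\end{lemma}
\begin{proof}
The data define a covering space of the $2$-skeleton of $Q$. As $Q$ is a contractible cell complex, its $2$-skeleton is connected and simply connected. So the covering is trivial.
\end{proof}

\section{Covering the GKM graph}\label{sec:cover}

Curvature and ellipticity enter only through the following known lemma, see \cite{GGS}, \cite[Lemma 4.2]{Wie}, \cite{GGKRW}, \cite[Lemma 3.3]{GW}. We include a proof. The angle count is of the kind introduced by Hsiang and Kleiner \cite{HK}, and the elliptic case is argued as in \cite{GW}.

\begin{lemma}\label{lem:four}
If $O$ is as in Theorem~\ref{thm:A}, then $|A|\leq4$ for every $2$-face $A$ of $\Gamma$.
\end{lemma}
\begin{proof}
Let $H\subset T$ be the subtorus whose Lie algebra is annihilated by the labels of $A$. The spheres of $A$ lie in a four-dimensional component $N$ of $O^H$.

In the case of non-negative curvature, $N$ is totally geodesic, so $N/T$ is a non-negatively curved Alexandrov space. At a vertex of $A$ its space of directions is $S^3/T^2$, an arc of length $\pi/2$. Suppose that there are five vertices, and join each pair by a shortest path. By Toponogov's Theorem the angles of the ten resulting triangles add up to at least $10\pi$. No shortest path has a vertex in its interior, as this would give an angle $\pi$ there. Since shortest paths do not branch, the four directions at each vertex are distinct, say $0\leq t_1<t_2<t_3<t_4\leq\pi/2$. The six angles between them add up to $3(t_4-t_1)+(t_3-t_2)<2\pi$. So the total is less than $10\pi$, a contradiction.

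In the elliptic case we use Allday's theorem \cite{All} that fixed point components of torus actions inherit rational ellipticity. Thus $N$ is rationally elliptic, and $H^{\mathrm{odd}}(N)=0$ by localisation. In an elliptic minimal model without generators of degree one, the degrees of the even generators add up to at most the top degree of the cohomology \cite[Theorem 32.6]{FHT}. Hence $2b_2(N)\leq4$, and $|A|\leq\chi(N^T)=\chi(N)\leq4$.
\end{proof}

For the rest of this section we assume that all $2$-faces have at most four vertices. We call biangles and triangles \emph{small}.

\begin{lemma}\label{lem:local}
Let $e,f,g$ be distinct edges at a vertex $v$ of $\Gamma$.
\begin{enumerate}
\item If two of the faces $[e,f]$, $[e,g]$, $[f,g]$ are small, then all three have the same number of vertices.
\item $|[\nabla_ef,\nabla_eg]|=|[f,g]|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be the end point of $e$, and put $A=[e,f]$, $B=[e,g]$, $C=[f,g]$ and $D=[\nabla_ef,\nabla_eg]$. The faces $A,B,C$ meet at $v$, and $A,B,D$ meet at $w$. We work inside the $3$-face spanned by $e,f,g$. There each edge lies in exactly two $2$-faces, and two distinct $2$-faces through a vertex share exactly one edge at that vertex. So their intersection is a union of disjoint edges. In particular, if it is non-empty and has at most three vertices, it is a single edge.

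(1) Say $A$ and $B$ are small. Then $A\cap B=e$, $A\cap C=f$ and $B\cap C=g$. If $A$ is a biangle, then $f$ ends at $w$, so $w\in B\cap C=g$. Thus $g$ also ends at $w$, and all three faces are biangles. The same applies if $B$ is a biangle. Otherwise $A$ and $B$ are triangles with third vertices $x\neq y$. Both $C$ and $D$ contain $x$ and $y$. But $v\notin D$, because $A\cap D$ is the edge $wx$. So $C\neq D$, and $C\cap D$ has at most three vertices. It is therefore an edge joining $x$ and $y$, and $C$ is a triangle.

(2) There is nothing to prove if $C$ and $D$ are squares, so by symmetry let $C$ be small. If $A$ is small, then (1) at $v$ and at $w$ gives $|C|=|A|=|B|=|D|$.

Let $A$ be a square. Every side of $C$ other than $f$ shares a vertex with $f$. By (1) at that vertex, the second face through this side is a square too. Let $e=e_1,\dots,e_k$, $k=|C|$, be the third edges at the successive vertices of $C$, with indices modulo $k$. The square $Q_i$ through $e_i$, $e_{i+1}$ and a side of $C$ has a fourth side $d_i$, running from the end point of $e_i$ to that of $e_{i+1}$. At the end point of $e_i$ two of the faces are $Q_{i-1}$ and $Q_i$, so the third one is $D_i=[\bar d_{i-1},d_i]$. Both $D_i$ and $D_{i+1}$ contain $d_i$ and differ from $Q_i$, so they are equal. Hence $d_1,\dots,d_k$ is a closed path without backtracking in the cycle $D_1=D$. So $|D|$ divides $k\in\{2,3\}$, and $|D|=k$.
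\end{proof}

Together with Lemma~\ref{lem:four}, the next theorem implies Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:cover}
There are a product $P$ and a covering $\pi\colon\tilde\Gamma\to\Gamma$ which is compatible with the connections and maps each $2$-face isomorphically to a $2$-face. The group $G=\{g\in W\mid\pi\circ g=\pi\}$ acts simply transitively on the fibres of $\pi$.
\end{theorem}
\begin{proof}
Fix a vertex of $\Gamma$. By Lemma~\ref{lem:local}(1), being equal or spanning a small face is an equivalence relation on its edges, and within one class either all pairs span triangles or all pairs span biangles. For a class with $d$ elements take a factor $\Delta^d$ in the first case, which includes $d=1$, and $\Sigma^d$ in the second. Let $P$ be the product of these factors.

A \emph{chart} at a vertex $p$ of $P$ consists of a vertex $v$ of $\Gamma$ and a bijection $\varphi\colon E_p\to E_v$ which preserves the numbers $|[e,f]|$. Charts exist by the choice of $P$. We transport a chart along $e\in E_p$ by
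\[
\varphi\longmapsto\nabla_{\varphi(e)}\circ\varphi\circ\nabla_e^{-1}.
\]
The result is a chart by Lemma~\ref{lem:local}(2), and transport along $\bar e$ is the inverse operation. If we go once around a $2$-face $[e,f]$ of $P$, the images of its edges run along the cycle $[\varphi(e),\varphi(f)]$, which has the same length. So we come back to a chart with target $v$ that agrees with $\varphi$ on $e$ and $f$. It agrees with $\varphi$ on the other edges as well, because these are fixed by the transport around the face, both in $P$ and, by Lemma~\ref{lem:hol}, in $\Gamma$.

Lemma~\ref{lem:cont} now gives a parallel family of charts $(\varphi_p)$. This is a map of graphs $\pi\colon\tilde\Gamma\to\Gamma$ which is bijective on each $E_p$, compatible with the connections, and an isomorphism on each $2$-face. Since $\Gamma$ is connected, $\pi$ is a covering.

If $\pi(p)=\pi(p')$, then $\varphi_{p'}^{-1}\circ\varphi_p$ is induced by a unique $g\in W$ with $gp=p'$. The parallel families $(\varphi_{gq}\circ g)_q$ and $(\varphi_q)_q$ agree at $p$, hence everywhere, so $g\in G$. Conversely, any element of $G$ taking $p$ to $p'$ induces $\varphi_{p'}^{-1}\circ\varphi_p$ and thus equals $g$.
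\end{proof}

\section{Thom classes}\label{sec:thom}

In this section and the next we use only the GKM$_4$ condition and the conclusion of Theorem~\ref{thm:cover}. We label $\tilde\Gamma$ by $\alpha\circ\pi$ and denote this $G$-invariant labelling by $\alpha$ again.

Let $F$ be a facet of $P$. Assign to each vertex of $F$ the two signed weights of the edge normal to $F$. By Lemmas~\ref{lem:hol} and \ref{lem:cont} there is a parallel choice of one of them at each vertex, and it is unique up to a global sign. We fix such a choice and extend it by zero to the vertices outside $F$. This is the \emph{Thom class} $\tau_F\colon V(\tilde\Gamma)\to X$.

Let $\Lambda$ be the lattice of maps $V(\tilde\Gamma)\to X$ generated by the $\tau_F$ and the constant maps. We identify the constant maps with $X$. Every $u\in\Lambda$ satisfies
\begin{equation}\label{eq:cong}
u(p)-u(q)\in R\alpha(e)\qquad\text{for each edge $e$ from $p$ to $q$.}
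\end{equation}
For $u=\tau_F$ this is the definition of transport if $e$ lies in $F$; otherwise both values lie in $R\alpha(e)$. For every vertex $p$ we have
\[
\Lambda=X\oplus\Lambda_p,\qquad\Lambda_p=\{u\in\Lambda\mid u(p)=0\}.
\]

\begin{lemma}\label{lem:basis}
Let $F_1,\dots,F_r$ be the facets which do not contain the vertex $p$. Then $\tau_{F_1},\dots,\tau_{F_r}$ is an $R$-basis of $\Lambda_p\otimes R$.
\end{lemma}
\begin{proof}
Let $F_i$ belong to the $i$-th simplex factor, and choose an edge $e_i$ tangent to this factor, from $p$ to a vertex $q_i$. Then $\tau_{F_i}(q_i)=\pm\alpha(\bar e_i)$ generates $R\alpha(e_i)$, and $\tau_{F_j}(q_i)=0$ for $j\neq i$. So by \eqref{eq:cong}, for $u\in\Lambda_p$ there are unique $b_i\in R$ such that $u'=u-\sum_ib_i\tau_{F_i}$ vanishes at $p,q_1,\dots,q_r$. We claim that $u'=0$.

If two edges at a vertex $q$ end in zeros of $u'$, then $u'(q)$ is a multiple of each of two independent weights, so $u'(q)=0$. Suppose that $q$ differs from $p$ in exactly one factor and is none of the $q_i$. Then it has two edges to $p$ if this factor is some $\Sigma^d$, and edges to $p$ and to $q_i$ if it is the $i$-th simplex. If $q$ differs from $p$ in $j\geq2$ factors, it has two edges to vertices which differ from $p$ in $j-1$ factors. The claim follows by induction on $j$.
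\end{proof}

\section{The model}\label{sec:model}

Consider the tori
\[
L=\Hom(\Lambda,S^1),\qquad K=\Hom(\Lambda/X,S^1)\subset L,\qquad L/K=\Hom(X,S^1)=T.
\]
Here $K$ is connected because $\Lambda/X\cong\Lambda_p$ is free. The torus $L$ acts isometrically on the product of round spheres
\[
Z=\{(z,y)\in\C^\F\times\R^s\mid((|z_F|)_F,y)\in P\}=\prod_iS^{2n_i+1}\times\prod_jS^{2m_j},
\]
with $l\in L$ multiplying $z_F$ by $l(\tau_F)$. We define
\[
\tilde O=Z/K.
\]
This space carries an action of $L/K=T$.

\begin{lemma}\label{lem:model}
With the quotient metric, $\tilde O$ is a non-negatively curved torus orbifold. If $O$ is a manifold, it is a simply connected manifold. The $T$-action on $\tilde O$ is GKM$_4$, with labelled graph $\tilde\Gamma$.
\end{lemma}
\begin{proof}
Let $p$ and $F_1,\dots,F_r$ be as in Lemma~\ref{lem:basis}. By that lemma,
\[
K\to(S^1)^r,\qquad k\mapsto(k(\tau_{F_1}),\dots,k(\tau_{F_r})),
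\]
is onto with finite kernel $K_p$, and $K_p$ is trivial if $R=\Z$. Let $S_p\subset Z$ be the set where all $z_{F_i}$ are real and positive and, in each even-dimensional sphere, the pole opposite to $p$ is avoided. It is a product of open hemispheres and punctured spheres. So it can be identified with $\C^n$, with one coordinate for each facet $F\ni p$, in such a way that rotating $z_F$ rotates that coordinate. The open sets $K\cdot S_p$ cover $Z$, and their images in $\tilde O$ are the sets $U_p=S_p/K_p$.

Thus $K$ acts almost freely, and freely if $O$ is a manifold. As $Z$ is simply connected and $K$ is connected, $\tilde O$ is an orientable $2n$-dimensional orbifold, and a simply connected manifold if $O$ is one. It is non-negatively curved by O'Neill's formula. The quotient of $(S^1)^\F$ by the image of $K$ is a torus of dimension $|\F|-r=n$. It acts effectively and isometrically on $\tilde O$, with orbit space $P$, and fixes the origin of each $U_p$.

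Evaluation at $p$ is a retraction $\Lambda\to X$, and dually a section $T\to L$. Through this section $T$ acts on $z_F$ with weight $\tau_F(p)$. It therefore preserves $S_p$ and acts on it linearly, and its weights are the labels at $p$. As these are pairwise independent, the origin is the only fixed point in $U_p$, and the orbits of dimension one lie on the coordinate axes. The axis of $z_F$ lies over the edge at $p$ normal to $F$. So the labelled graph of the action is $\tilde\Gamma$.

It remains to see that $H^{\mathrm{odd}}(\tilde O)=0$. Decompose each odd-dimensional sphere according to its first non-zero coordinate, and each even-dimensional sphere into a pole and its complement. This decomposes $\tilde O$ into pieces whose closures add only pieces of lower dimension. Each piece is the image in some $U_p$ of a coordinate subspace $\C^k\subset S_p$. Its compactly supported cohomology is concentrated in degree $2k$, and the claim follows.
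\end{proof}

\begin{lemma}\label{lem:action}
The group $G$ acts isometrically on $\tilde O$. This action normalises that of the $n$-dimensional torus, commutes with that of $T$, and induces the given action on $\tilde\Gamma$.
\end{lemma}
\begin{proof}
Put $(gu)(p)=u(g^{-1}p)$. Since $G$ preserves the labels and the connection, we have $g\tau_F=\epsilon(g,F)\tau_{gF}$ with $\epsilon(g,F)=\pm1$. So $G$ acts on $\Lambda$, fixing $X$ pointwise. Dually it acts on $L$ by $(gl)(u)=l(g^{-1}u)$, preserving $K$ and inducing the identity on $L/K=T$. Define $g(z,y)=(z',gy)$, where $g\in W$ acts on $y\in\R^s$ as it does on $P$, and
\[
z'_{gF}=\begin{cases}z_F&\text{if }\epsilon(g,F)=1,\\ \bar z_F&\text{if }\epsilon(g,F)=-1.\end{cases}
\]
This is an action, because $\epsilon(gh,F)=\epsilon(g,hF)\epsilon(h,F)$. It is isometric, normalises $(S^1)^\F$ and covers the action on $P$. From $(gl)(\tau_{gF})=l(\tau_F)^{\epsilon(g,F)}$ we get $g(l\cdot\zeta)=(gl)\cdot(g\zeta)$ for $\zeta\in Z$. Hence the action descends to $\tilde O$ and commutes with $T$ there.
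\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:four}, Theorem~\ref{thm:cover} applies to $O$. In the situation of the last sentence of Theorem~\ref{thm:B} we take instead $\pi=\mathrm{id}$ and $G=1$. In view of Lemmas~\ref{lem:model} and \ref{lem:action}, only the cohomology remains to be computed.

Since $G$ is transitive on the fibres of $\pi$, the $G$-invariant functions on $V(\tilde\Gamma)$ are the functions on $V(\Gamma)$. As $\pi$ is onto on edges and preserves labels, the divisibility conditions correspond. So Theorem~\ref{thm:gkm}, applied to $O$ and to $\tilde O$, gives isomorphisms of $H^*(BT)$-algebras
\[
H^*_T(O)\cong H^*_T(\Gamma)\cong H^*_T(\tilde\Gamma)^G\cong H^*_T(\tilde O)^G.
\]
Averaging over $G$ shows that taking invariants commutes with dividing by the ideal generated by $H^{>0}(BT)$. Therefore $H^*(O)\cong H^*(\tilde O)^G\cong H^*(\tilde O/G)$.
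\end{proof}

\section{Invariant almost complex structures}\label{sec:complex}

We finally prove Theorem~\ref{thm:C}, by showing that $\tilde O$ is a generalised Bott manifold and that $G$ is trivial. The passage from determinants to a triangular matrix is the one used by Choi, Masuda and Suh \cite{CMS}; we include the argument.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The almost complex structure singles out signs for the labels such that $\alpha(\bar e)=-\alpha(e)$ and \eqref{eq:conn} holds with a plus sign. In a biangle $[e,f]$ we would have $\nabla_ef=\bar f$, and so $2\alpha(f)\in\Z\alpha(e)$, which is impossible. Hence $P$ is a product of simplices. We choose the Thom classes with the preferred signs, and write $c_F$ for the image of $\tau_F$ in $\Lambda/X$. By Lemma~\ref{lem:basis}, each vertex $p$ gives a basis $c_{F_1},\dots,c_{F_r}$ of $\Lambda/X$.

Let $e$ be an edge from $p$ to $q$ tangent to the $i$-th factor, and let $F$ be the facet of that factor which misses $q$. Then $\tau_F-\tau_{F_i}-\alpha(e)$ vanishes at $p$, so it is a combination of the $\tau_{F_j}$. It also vanishes at $q$, so $\tau_{F_i}$ does not occur. Thus
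\begin{equation}\label{eq:rel}
c_F=c_{F_i}+\sum_{j\neq i}a_{Fj}c_{F_j},\qquad a_{Fj}\in\Z.
\end{equation}
It follows that the change of basis between any two vertices has determinant $1$.

Now fix $p$. Draw an arrow $i\to j$ if $a_{Fj}\neq0$ for some facet $F$ of the $i$-th factor. Suppose that there is a directed cycle, and take a shortest one, so that there are no further arrows among its indices. For each $i$ on the cycle, replace $F_i$ by a facet responsible for the arrow leaving $i$. We obtain the basis of another vertex, and the determinant of the change of basis is $1\pm\prod a_{Fj}\neq1$, a contradiction. So the factors can be ordered in such a way that only indices $j<i$ occur in \eqref{eq:rel}. Since $K$ acts on $z_F$ by the character $c_F$, this exhibits $Z/K$ as a tower of projectivised sums of line bundles.

The torus $T$ acts on this tower, linearly on the fibres, and its complex weights are the labels with their preferred signs. Choose $\xi\in\mathfrak t$ on which no label vanishes. For a linear action on a projective space with no weight vanishing on $\xi$, there is exactly one fixed point at which all weights are positive on $\xi$. Going up the tower, we see that $\tilde O$ has exactly one such fixed point. The group $G$ preserves the labels, so it fixes the corresponding vertex. But it acts freely on the vertices. Hence $G$ is trivial, and $H^*(O)\cong H^*(\tilde O)$.
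\end{proof}

\end{document}
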